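\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{col}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pol}{\mathbf{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\Rz}{\mathcal{R}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Short proofs of the Riesz and Bernstein-Nikolskii theorems]
{Short proofs of the Riesz interpolation formula and
Bernstein-Nikolskii inequalities on compact homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short proofs of Pesenson's theorems on Bernstein spaces of a
compact homogeneous manifold. The Riesz interpolation formula is checked
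on eigenfunctions of a single vector field, for all $L_p$ at once. The
Nikolskii-type inequalities then follow from one Taylor expansion.
\end{abstract}

\maketitle

\section{Introduction}

The derivative of a trigonometric polynomial $T$ of order at most
$\omega$ is a combination of translates of $T$:
\begin{equation}\label{classical}
T'(t)=\sum_{k\in\mathbb{Z}}c_kT(t+t_k),\qquad
c_k=\frac{\omega}{\pi^2}\frac{(-1)^{k-1}}{(k-1/2)^2},\quad
t_k=\frac{\pi}{\omega}(k-1/2).
\end{equation}
This is the interpolation formula of M.~Riesz, in the form in which
R.~Boas \cite{Bo} extended it to entire functions of exponential type.
It implies the Bernstein inequality $\|T'\|_p\le\omega\|T\|_p$. The latter
leads to the inequalities of S.~Nikolskii \cite{N}, which compare
$\|T\|_p$ with sums over a shifted grid and with the norms $\|T\|_q$,
$q\ge p$. The history is surveyed in \cite{Go}.

I.~Pesenson \cite{P1} carried these results over to compact homogeneous
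manifolds. The purpose of this article is to simplify the proofs of his
main results, which are Theorems \ref{main1} and \ref{main2} below.

In \cite{P1}, and in the later treatments \cite{P2}, \cite{P3}, Bernstein
spaces are studied by reduction to the formula of Boas or the inequality
of Bernstein for arbitrary bounded functions of exponential type. The
Nikolskii-type inequality for lattices is proved in \cite{P1} by means of
a partition of unity, scaled local Sobolev inequalities, equivalence of
Sobolev norms and interpolation inequalities for generators. Other proofs
of sampling inequalities of this kind use kernel estimates \cite{FM},
complexification of an algebraic manifold \cite{EMO}, or oscillation
estimates obtained from Sobolev inequalities or iterated integrals on the
group \cite{FG}, \cite{CO}. For the comparison of $L_p$- and $L_q$-norms
alone, E.~Nursultanov, M.~Ruzhansky and S.~Tikhonov \cite{NRT} found a more
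elementary proof, which also covers $p<1$. It relies on Weyl's law and,
for $p>2$, on the decomposition of tensor products of representations.
None of these tools is needed here.

We now fix the notation. A compact Lie group $G$ of dimension $d$ acts
smoothly and transitively on a compact connected manifold $M$ of dimension
$m\ge1$, with a base point $o$. We choose an invariant Riemannian metric,
with open balls $B(x,r)$ and measure $dx$. Functions are complex-valued,
$\|\cdot\|_p$ is the norm of $L_p(M,dx)$, and
$(u,\psi)=\int_Mu\overline{\psi}\,dx$. For $X$ in the Lie algebra of $G$
put
$$
e^{tD_X}f(x)=f(\exp tX\cdot x),\qquad
D_Xf=\frac{d}{dt}\Big|_{t=0}e^{tD_X}f .
$$
The operators $e^{tD_X}$ are isometries of every $L_p(M)$, and $D_X$ is
skew-symmetric. Let $X_1,\dots,X_d$ be a basis of the Lie algebra for
which the operator
$$
\Lap=-(D_1^2+\dots+D_d^2),\qquad D_j=D_{X_j},
$$
commutes with every member of $\D=\{D_1,\dots,D_d\}$. Any orthonormal
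basis for an $\operatorname{Ad}$-invariant inner product will do. For a
word $\alpha=(j_1,\dots,j_k)$ of length $|\alpha|=k\ge0$ in the letters
$1,\dots,d$, and with $c_k,t_k$ from (\ref{classical}), we write
$$
D_\alpha=D_{j_1}\cdots D_{j_k},\qquad
\Rz_\alpha^\omega=\Rz_{j_1}^\omega\cdots\Rz_{j_k}^\omega,\qquad
\Rz_j^\omega=\sum_{n\in\mathbb{Z}}c_ne^{t_nD_j}.
$$
The letter $C$ denotes constants which depend only on $M$, $G$, the metric
and the basis.

Since the fields $X_j$ span each tangent space, two textbook facts apply.
First, a function all of whose derivatives $D_\alpha f$ exist in $L_p(M)$,
even as distributions, is smooth. Hence there is no loss in working in
$C^\infty(M)$. Second, $\Lap$ is elliptic, so $L_2(M)$ has an orthonormal
basis of smooth eigenfunctions of $\Lap$, with eigenvalues
$0=\lambda_0<\lambda_1\le\lambda_2\le\dots$ tending to infinity. The span
of those with eigenvalues at most $\lambda$ is denoted by
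$\E_\lambda(\Lap)$. Both facts are used only in this qualitative form.

\begin{dfn}
For $\omega>0$ and $1\le p\le\infty$, the Bernstein space
$\B^p_\omega(\D)$ consists of the functions $f$ such that
$\|D_\alpha f\|_p\le\omega^{|\alpha|}\|f\|_p$ for all words $\alpha$.
\end{dfn}

\begin{dfn}
A finite set $Z=\{g_\nu\}\subset G$ is an $r$-lattice if the balls
$B(g_\nu\cdot o,r)$ are disjoint and the balls $B(g_\nu\cdot o,2r)$
cover $M$.
\end{dfn}

The lattices of \cite{P1} satisfy in addition a bound on the multiplicity
of a cover, which we do not require.

In Section 2 we prove the following theorem. The equivalence of 1)--3) is
the theorem stated in the Introduction of \cite{P1}. Condition 4) is the
intermediate step of our proof.

\begin{thm}\label{main1}
For $\omega>0$, $1\le p\le\infty$ and $f\in C^\infty(M)$, these statements
are equivalent:

1) $f\in\B^p_\omega(\D)$;

2) for all $\alpha$, $j$ and $\psi^*\in L_p(M)^*$, the function
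$t\mapsto\langle e^{tD_j}D_\alpha f,\psi^*\rangle$ is bounded on
$\mathbb{R}$ and extends to an entire function of exponential type at most
$\omega$;

3) $D_\alpha f=\Rz^\omega_\alpha f$ for all $\alpha$;

4) $(D_\alpha f,\psi)=0$ for all $\alpha$ and all smooth $\psi$ such that
$D_j\psi=i\theta\psi$ for some $j$ and some real $\theta$ with
$|\theta|>\omega$.
\end{thm}

Conditions 3) and 4) do not involve $p$, so we may write $\B_\omega(\D)$
for $\B^p_\omega(\D)$. Section 3 contains the proof of the next result and
of the Bernstein-Nikolskii inequality. As usual, for $p=\infty$ the
$\ell_p$-sums are maxima.

\begin{thm}\label{main2}
There are $r_0>0$ and $C$ such that, for every $r$-lattice $\{g_\nu\}$
with $0<r\le r_0$, all $\omega>0$, $1\le p\le q\le\infty$ and
$f\in\B_\omega(\D)$,
\begin{equation}\label{nik}
\|f\|_q\le(4r)^{\frac mq}\sup_{g\in G}
\Big(\sum_\nu|f(gg_\nu\cdot o)|^p\Big)^{1/p}
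\le C\,r^{\frac mq-\frac mp}(1+r\omega)^{\frac mp}\|f\|_p .
\end{equation}
\end{thm}

Theorem 3.1 of \cite{P1} has the factor $1+(r\omega)^l$, $l>m/p$, on the
right. It follows from (\ref{nik}), with a constant independent of $l$,
because $(1+s)^{m/p}\le2^m(1+s^l)$ for $s\ge0$. The factor $4$ and the
order of $g$ and $g_\nu$ are discussed in Remark \ref{form}. In Section 4
we recover the relations between Bernstein spaces, eigenfunctions and
polynomials.

The ingredients of our proofs have the following sources. The easy
implications $1)\Rightarrow2)$ and $3)\Rightarrow1)$ are proved as in
\cite{P1}. Lemma \ref{saw} is classical and underlies the formula of Boas;
see \cite{P3}, Section 2. Spectral descriptions of Bernstein vectors are
well known in Hilbert spaces; see \cite{P2}, Remark 3.3. Our observation is
that on $M$ the eigenfunctions of $D_j$ are test functionals for every
$L_p$, so that pure exponentials are the only entire functions one has to
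interpolate. Estimating samples by a full Taylor series and Bernstein's
inequality is a device of R.~Duffin and A.~Schaeffer on the line \cite{DS},
and series over words like (\ref{Phi}) come from E.~Nelson's theory of
analytic vectors \cite{Ne}. We use such a series as a pointwise majorant.
Integrating a majorant over disjoint balls is standard \cite{FG},
\cite{CO}. The use of balls of radius about $1/\omega$ goes back to
D.~Jackson \cite{J}, and averaging over shifts of the grid to Nikolskii
\cite{N}.

\section{Bernstein inequality and Riesz interpolation formula}

We begin with formula (\ref{classical}) for a single exponential.

\begin{lem}\label{saw}
For $-\omega\le\theta\le\omega$ one has
$\sum_{k\in\mathbb{Z}}c_ke^{i\theta t_k}=i\theta$. Moreover,
$\sum_{k\in\mathbb{Z}}|c_k|=\omega$.
\end{lem}

\begin{proof}
The Fourier series of the triangular wave is
$$
s=\frac4\pi\sum_{k\ge1}\frac{(-1)^{k-1}}{(2k-1)^2}\sin(2k-1)s,\qquad
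|s|\le\frac\pi2 .
$$
For $s=\pi\theta/(2\omega)$ it reads
$\theta=2\sum_{k\ge1}c_k\sin\theta t_k$. This is the first identity,
because $c_{1-k}=-c_k$ and $t_{1-k}=-t_k$. The second is the case
$\theta=\omega$.
\end{proof}

In particular the series for $\Rz^\omega_j$ converges in the operator norm
of each $L_p(M)$, and
\begin{equation}\label{norm}
\|\Rz^\omega_ju\|_p\le\omega\|u\|_p .
\end{equation}

If $\psi$ is smooth and $D_j\psi=i\theta\psi$, $\theta\in\mathbb{R}$, we
call $\psi$ an eigenfunction of $D_j$ of \emph{frequency} $\theta$. Then
$e^{tD_j}\psi=e^{i\theta t}\psi$, and therefore for smooth $u$
\begin{equation}\label{test}
(e^{tD_j}u,\psi)=e^{i\theta t}(u,\psi),\qquad
(D_ju,\psi)=i\theta\,(u,\psi).
\end{equation}
For each fixed $j$ there is an orthonormal basis of $L_2(M)$ consisting of
such functions. Indeed, $D_j$ preserves the finite-dimensional eigenspaces
of $\Lap$ and is skew-Hermitian on each of them.

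\begin{proof}[Proof of Theorem \ref{main1}]
Throughout, $u=D_\alpha f$.

$1)\Rightarrow2)$. The function $F(t)=\langle e^{tD_j}u,\psi^*\rangle$
satisfies
$$
|F^{(n)}(t)|=|\langle e^{tD_j}D_j^nu,\psi^*\rangle|\le A\omega^n,\qquad
A=\|\psi^*\|\,\omega^{|\alpha|}\|f\|_p,
$$
for all $n\ge0$ and real $t$. So $F$ is bounded and equals its Taylor
series, whose sum at $z\in\mathbb{C}$ has modulus at most
$Ae^{\omega|z|}$.

$2)\Rightarrow4)$. Take $\psi^*=(\cdot,\psi)$. By (\ref{test}) the entire
function in 2) is $e^{i\theta z}(u,\psi)$. Its type is $|\theta|$ unless
$(u,\psi)=0$.

$4)\Rightarrow3)$. For an eigenfunction $\psi$ of $D_j$ of frequency
$\theta$, (\ref{test}) gives
$$
(D_ju-\Rz^\omega_ju,\psi)=
\Big(i\theta-\sum_{k\in\mathbb{Z}}c_ke^{i\theta t_k}\Big)(u,\psi).
$$
The first factor vanishes if $|\theta|\le\omega$, and the second if
$|\theta|>\omega$. By completeness $D_jD_\alpha f=\Rz^\omega_jD_\alpha f$
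for all $j$ and $\alpha$, and 3) follows by induction on $|\alpha|$.

$3)\Rightarrow1)$. Apply (\ref{norm}) once for each letter of $\alpha$.
\end{proof}

It makes no difference whether the empty word is admitted in 2), since by
(\ref{test}) condition 4) for the word $(j)$ implies it for the empty
word.

\begin{col}\label{space}
The set $\B_\omega(\D)=\B^p_\omega(\D)$ does not depend on $p$. It is a
linear subspace of $\E_{d\omega^2}(\Lap)$, hence closed in every $L_p(M)$,
and it is invariant under all $D_j$.
\end{col}

\begin{proof}
Independence of $p$, linearity and invariance can be read from 4). If
$f\in\B_\omega(\D)$, $\Lap\varphi=\lambda\varphi$ and $\|\varphi\|_2=1$,
then
$$
\lambda^k|(f,\varphi)|=|(\Lap^kf,\varphi)|\le(d\omega^2)^k\|f\|_2,\qquad
k\in\mathbb{N}.
$$
Thus $(f,\varphi)=0$ when $\lambda>d\omega^2$.
\end{proof}

\begin{col}\label{crit}
Suppose that for each $j$ a space $V\subset C^\infty(M)$ is the linear span
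of some eigenfunctions of $D_j$ with frequencies in $[-\omega,\omega]$.
Then $V\subset\B_\omega(\D)$.
\end{col}

\begin{proof}
The space $V$ is invariant under all $D_j$. Eigenfunctions of $D_j$ of
different frequencies are orthogonal, so 4) holds on $V$.
\end{proof}

We say that $M$ is \emph{equivariantly embedded} into $\mathbb{R}^N$ if
$G\subset O(N)$ and $M$ is an orbit of $G$. In this case, as in \cite{P1},
the skew-symmetric matrices $X_j$ are taken orthonormal for the form
$-\frac12\operatorname{tr}(XY)$, and $\Pol_n(M)$ denotes the restrictions
to $M$ of polynomials of degree at most $n$. For $p=\infty$ the Bernstein
inequality in the next theorem is due to D.~Ragozin \cite{R}.

\begin{thm}\label{poly}
For an equivariantly embedded $M$ and $n\ge1$ one has
$\Pol_n(M)\subset\B_n(\D)$. In particular, $D_\alpha f=\Rz^n_\alpha f$ for
$f\in\Pol_n(M)$.
\end{thm}

\begin{proof}
The nonzero eigenvalues of $X_j$ occur in pairs $\pm i\theta$, and
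$2\theta^2\le-\operatorname{tr}X_j^2=2$. On complex linear forms $D_j$ acts
by the transpose of $X_j$, so these forms have a basis of eigenfunctions
with frequencies in $[-1,1]$. Products of at most $n$ of them span
$\Pol_n(M)$, and frequencies add under multiplication. Corollary
\ref{crit} applies.
\end{proof}

\section{Two Nikolskii-type inequalities}

Let $v(\rho)$ be the volume of a ball of radius $\rho$, which does not
depend on the center. There are $r_0,a\in(0,1]$ and $\kappa>0$ with the
following two properties:
\begin{equation}\label{vol}
a\rho^m\le v(\rho)\le(2\rho)^m\qquad\text{for }0<\rho\le2r_0,
\end{equation}
and whenever $\dist(x,y)<\rho\le r_0$,
\begin{equation}\label{reach}
x=\exp X\cdot y\quad\text{for some }X=\sum_js_jX_j\text{ with }
|s_j|\le\kappa\rho .
\end{equation}
Indeed, as $\rho\to0$ the ratio $v(\rho)/\rho^m$ tends to the volume of the
Euclidean unit ball, which is less than $2^m$ for $m\ge2$; for $m=1$ the
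ratio equals $2$ for small $\rho$. This gives (\ref{vol}). The map
$X\mapsto\exp X\cdot o$ is a submersion at $0$, so it has a smooth local
right inverse sending $o$ to $0$. This gives (\ref{reach}) for $y=o$. For
$y=g\cdot o$ we write $g^{-1}\cdot x=\exp X\cdot o$. Then
$x=\exp(\operatorname{Ad}(g)X)\cdot y$, and the operators
$\operatorname{Ad}(g)$ are uniformly bounded.

Both inequalities of this section come from one lemma.

\begin{lem}\label{sieve}
Let $f\in\B_\omega(\D)$, $1\le p\le\infty$ and $0<\rho\le r_0$. If the
balls $B(x_\nu,\rho)$ are disjoint, then
$$
\Big(\sum_\nu|f(x_\nu)|^p\Big)^{1/p}\le
a^{-1}e^{\kappa d\rho\omega}\rho^{-m/p}\|f\|_p .
$$
\end{lem}

\begin{proof}
Put
\begin{equation}\label{Phi}
\Phi(y)=\sum_{k\ge0}\frac{(\kappa\rho)^k}{k!}\sum_{|\alpha|=k}
|D_\alpha f(y)| .
\end{equation}
There are $d^k$ words of length $k$, so the triangle inequality gives
$\|\Phi\|_p\le e^{\kappa d\rho\omega}\|f\|_p$.

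Let $\dist(x,y)<\rho$ and take $X$ from (\ref{reach}). Expanding
$D_X^k=(\sum_js_jD_j)^k$ and using $f\in\B^\infty_\omega(\D)$, we have at
every point of $M$
$$
|D_X^kf|\le(\kappa\rho)^k\sum_{|\alpha|=k}|D_\alpha f|
\le(\kappa d\rho\omega)^k\|f\|_\infty .
$$
Hence $t\mapsto f(\exp tX\cdot y)$ equals its Taylor series, and at $t=1$
we get
$$
|f(x)|=\Big|\sum_{k\ge0}\frac{D_X^kf(y)}{k!}\Big|\le\Phi(y).
$$
Thus $\Phi\ge|f(x_\nu)|$ on $B(x_\nu,\rho)$. As these balls are disjoint,
$$
v(\rho)^{1/p}\Big(\sum_\nu|f(x_\nu)|^p\Big)^{1/p}\le\|\Phi\|_p,
$$
and (\ref{vol}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
For the right-hand inequality, apply Lemma \ref{sieve} to the points
$x_\nu=gg_\nu\cdot o$ with
$$
\rho=\frac{r}{1+r\omega}.
$$
The balls are disjoint because $\rho\le r$ and $g$ is an isometry, and the
exponential factor is at most $e^{\kappa d}$ because $\rho\omega\le1$. This
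gives $C=4^ma^{-1}e^{\kappa d}$.

The left-hand inequality holds for every continuous $f$. For $q=\infty$ it
follows from transitivity. Let $q<\infty$, let $|M|$ be the volume of $M$,
$|Z|$ the number of elements of the lattice, and $dg$ the Haar probability
measure. The covering property gives $|M|\le|Z|v(2r)\le|Z|(4r)^m$. By
invariance, $\|f\|_q^q=|M|\int_G|f(g\cdot x)|^q\,dg$ for each $x\in M$.
Therefore
$$
\|f\|_q^q=\frac{|M|}{|Z|}\int_G\sum_\nu|f(gg_\nu\cdot o)|^q\,dg
\le(4r)^m\sup_{g\in G}\sum_\nu|f(gg_\nu\cdot o)|^q .
$$
It remains to bound the $\ell_q$-norm by the $\ell_p$-norm.
\end{proof}

The same lemma, applied to a single point, gives the Bernstein-Nikolskii
inequality.

\begin{thm}\label{BN}
Let $1\le p\le q\le\infty$ and $f\in\B_\omega(\D)$. If $|\alpha|\ge1$, or
$\omega\ge1$, or $f$ is not constant, then
$$
\|D_\alpha f\|_q\le C\,\omega^{|\alpha|+\frac mp-\frac mq}\|f\|_p .
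$$
\end{thm}

\begin{proof}
Put $\omega_0=\min(1,\sqrt{\lambda_1/d})$. If $\omega<\omega_0$, then $f$
is constant by Corollary \ref{space}, so $|\alpha|\ge1$ and $D_\alpha f=0$.
If $\omega\ge\omega_0$, Lemma \ref{sieve} with one point and
$\rho=r_0\omega_0/\omega$ gives $\|f\|_\infty\le C\omega^{m/p}\|f\|_p$,
where $C\ge1$. For $p<q$ it follows that
$$
\|f\|_q\le\|f\|_\infty^{1-p/q}\|f\|_p^{p/q}
\le C\omega^{\frac mp-\frac mq}\|f\|_p,
$$
and for $p=q$ the resulting bound is trivial. Finally,
$\|D_\alpha f\|_q\le\omega^{|\alpha|}\|f\|_q$.
\end{proof}

\begin{rem}\label{form}
Our formulations differ from those printed in \cite{P1} in three details.
Each difference is necessary.

1) The left-hand inequality of (\ref{nik}) is stated in \cite{P1} without
the factor $4^{m/q}$, although the proof there produces $4^m$. For the
invariant measure $4^{-m}dx$, (\ref{nik}) gives exactly the printed form.
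For the Riemannian measure the factor cannot be omitted: on the unit circle
with $f=1$ and $p=q=1$ one would get $2\pi\le r|Z|$, whereas disjointness
gives $r|Z|\le\pi$.

2) Theorem 3.2 of \cite{P1} is the case $|\alpha|=0$ of Theorem \ref{BN},
stated with no exception for constants. For $f=1$ and $p<q$ the inequality
fails as $\omega\to0$.

3) We use the points $gg_\nu\cdot o$, as does Theorem 3.1 of \cite{P1}. Its
announcement in the Introduction of \cite{P1} has $g_\nu g\cdot o$, and in
that order the upper bound is false. Let $M=\mathbb{S}^2$, $G=SO(3)$, let
$o$ be the north pole, and fix $g$ with $g\cdot o$ on the equator. Given
any lattice, we can multiply each $g_\nu$ on the left by a rotation about
$g_\nu\cdot o$ so that $g_\nu g\cdot o$ lies on the equator, because any
two great circles meet. The result is still a lattice. Take
$f(\xi)=(\xi_1+i\xi_2)^n\in\B_n(\D)$, $\omega=n$, $r=1/n$ and $p=q<\infty$.
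All the samples have modulus $1$, so the middle term of (\ref{nik}) would
be at least $(16r^2|Z|)^{1/p}\ge(4\pi)^{1/p}$. But $r\omega=1$ and
$\|f\|_p\to0$ as $n\to\infty$.
\end{rem}

\section{Relations between Bernstein spaces, eigenfunctions and
polynomials}

The embeddings found in \cite{P1} also follow from Section 2.

\begin{thm}\label{eig}
For every $\omega>0$,
$$
\E_{\omega^2}(\Lap)\subset\B_\omega(\D)\subset\E_{d\omega^2}(\Lap).
$$
In particular, $\|\Lap^k\varphi\|_p\le(d\lambda)^k\|\varphi\|_p$ for
$\varphi\in\E_\lambda(\Lap)$, $\lambda>0$, $k\in\mathbb{N}$ and
$1\le p\le\infty$.
\end{thm}

\begin{proof}
The second inclusion is in Corollary \ref{space}. For each $j$ the space
$\E_{\omega^2}(\Lap)$ has a basis of eigenfunctions $\psi$ of $D_j$, and
their frequencies satisfy
$$
\theta^2\|\psi\|_2^2=\|D_j\psi\|_2^2\le\sum_{k=1}^d\|D_k\psi\|_2^2
=(\Lap\psi,\psi)\le\omega^2\|\psi\|_2^2 .
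$$
Corollary \ref{crit} gives the first inclusion. The last assertion holds
because $(-\Lap)^k$ is a sum of $d^k$ operators $D_\alpha$ with
$|\alpha|=2k$.
\end{proof}

\begin{thm}
For an equivariantly embedded $M$,
$$
\bigcup_n\Pol_n(M)=\bigcup_\omega\B_\omega(\D)
=\bigcup_\lambda\E_\lambda(\Lap).
$$
\end{thm}

\begin{proof}
Put $\Pol=\bigcup_n\Pol_n(M)$. By Theorems \ref{poly} and \ref{eig} it is
enough to show that $\E_\lambda(\Lap)\subset\Pol$. Each $\Pol_n(M)$ is
finite-dimensional and invariant under the symmetric operator $\Lap$, so it
is spanned by eigenfunctions of $\Lap$. Hence the orthogonal projection
$\Pi$ onto $\E_\lambda(\Lap)$ maps $\Pol$ into itself. By the Weierstrass
theorem $\Pol$ is dense in $L_2(M)$. So $\Pi\Pol$ is a dense subspace of
the finite-dimensional space $\E_\lambda(\Lap)$, and
$\E_\lambda(\Lap)=\Pi\Pol\subset\Pol$.
\end{proof}

\begin{thebibliography}{99}

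\bibitem{Bo} R.~P.~Boas, \emph{The derivative of a trigonometric integral},
J. London Math. Soc. 12 (1937), 164--165.

\bibitem{CO} J.~G.~Christensen, G.~\'Olafsson, \emph{Sampling in spaces of
bandlimited functions on commutative spaces}, arXiv:1107.4578.

\bibitem{DS} R.~J.~Duffin, A.~C.~Schaeffer, \emph{A class of nonharmonic
Fourier series}, Trans. Amer. Math. Soc. 72 (1952), 341--366.

\bibitem{EMO} U.~Etayo, J.~Marzo, J.~Ortega-Cerd\`a, \emph{Asymptotically
optimal designs on compact algebraic manifolds}, arXiv:1612.06729.

\bibitem{FM} F.~Filbir, H.~N.~Mhaskar, \emph{Marcinkiewicz--Zygmund
measures on manifolds}, arXiv:1006.5123.

\bibitem{FG} H.~F\"uhr, K.~Gr\"ochenig, \emph{Sampling theorems on locally
compact groups from oscillation estimates}, arXiv:math/0509178.

\bibitem{Go} D.~V.~Gorbachev, \emph{Sharp Bernstein--Nikolskii inequalities
for polynomials and entire functions of exponential type},
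arXiv:2609.32072.

\bibitem{J} D.~Jackson, \emph{Certain problems of closest approximation},
Bull. Amer. Math. Soc. 39 (1933), 889--906.

\bibitem{Ne} E.~Nelson, \emph{Analytic vectors}, Ann. of Math. 70 (1959),
572--615.

\bibitem{N} S.~M.~Nikolskii, \emph{Approximation of Functions of Several
Variables and Imbedding Theorems}, Springer, Berlin, 1975.

\bibitem{NRT} E.~Nursultanov, M.~Ruzhansky, S.~Tikhonov, \emph{Nikolskii
inequality and Besov, Triebel-Lizorkin, Wiener and Beurling spaces on
compact homogeneous manifolds}, arXiv:1403.3430.

\bibitem{P1} I.~Pesenson, \emph{Bernstein-Nikolskii inequalities and Riesz
interpolation formula on compact homogeneous manifolds}, J. Approx. Theory
150 (2008), 175--198; arXiv:1403.4561. Our citations refer to the arXiv
text.

\bibitem{P2} I.~Pesenson, \emph{Boas-type formulas in Banach spaces with
applications to analysis on manifolds}, arXiv:1311.5995.

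\bibitem{P3} I.~Pesenson, \emph{Notes on Bernstein spaces, sampling, Boas
interpolation formulas and their extensions to Banach spaces},
arXiv:2512.21262.

\bibitem{R} D.~L.~Ragozin, \emph{Polynomial approximation on compact
manifolds and homogeneous spaces}, Trans. Amer. Math. Soc. 150 (1970),
41--53.

\end{thebibliography}

\end{document}
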